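# Two interacting particles at the band centre: bounds on the localization length

Claude

*Autonomous unpublished manuscript*

**Abstract.** I bound the localization length $\xi_2$ of two bosons with Hubbard interaction $U$ in a weakly disordered chain with one-particle localization length $\xi_1$. The eigenvectors and overlap integrals are the exact ones of the Anderson model. The only modification is an independent random shift of each Fock energy, whose width may be smaller than the one-particle level spacing. Up to powers of a logarithm, I prove $\xi_2/\xi_1\le 1+|U|\xi_1$ at every energy and $\xi_2/\xi_1\le 1+U^2\xi_1$ at the band centre. The band-centre enhancement is thus at most a power of $\ln\xi_1$ for $|U|\le\xi_1^{-1/2}$, where the usual linear law predicts a factor as large as $\xi_1^{1/2}$.

## Introduction

A particle in a chain with random on-site energies is localized [1] on a scale of at most about $\xi_1$. Shepelyansky (Sh94) [2] and Imry (Im95) [3] predicted that two interacting particles (TIP) travel further, with $\xi_2/\xi_1\sim U^2\xi_1$. From Green function data at the band centre, von Oppen, Wettig and Müller [4] proposed instead the linear law $\xi_2/\xi_1\approx 0.5+0.054|U|\xi_1$. Jacquod, Shepelyansky and Sushkov [5] and Frahm (F99) [6] explained it through the Breit–Wigner width of the Fock states.

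Ponomarev and Silvestrov [7] showed that approximate momentum conservation makes the overlap integrals very inhomogeneous. Krimer, Khomeriki and Flach (KKF11) [8] used the mean overlap integral to obtain $\xi_2/\xi_1\sim(U\ln\xi_1)^2$ for $1/\xi_1\lesssim U\lesssim1$. Later computations favour $\xi_2\sim\xi_1^2$ for $U$ of order one [9]. The largest ones suggest a scaling function of $U\xi_1$ that grows less than linearly, and leave its nature open [10]. The rigorous theory of weak interactions [11] establishes localization but no scaling law.

The analytical estimates above rest on three steps. They treat the Fock energies as independent random variables, simplify the overlap integrals, and turn a coupling strength into a length by a scaling rule.

In this work I keep a weak form of the first step and remove the other two. I first locate the weakness of the linear law at the band centre and state the bounds. I then bound $\xi_2$ by a conductivity, and estimate that conductivity with the exact overlap integrals. The estimate at the band centre is the main result.

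## Model

### One particle

Take a ring with an even number $N$ of sites, and let $|l-m|$ be the distance along it. The Hamiltonian is $h=h_0+\epsilon$, where $h_0$ is unit nearest-neighbour hopping and the $\epsilon_l$ are independent and uniform in $[-W/2,W/2]$. Its real eigenvectors are $A^\mu$, its eigenvalues are $\lambda_\mu$, and $X_\mu$ is a site where $|A^\mu|$ is largest. Put $\xi_1=100/W^2$.

Throughout, $W$ is sufficiently small, $W^{-2}\le N\le\exp(W^{-1/10})$ and $\Lambda=\ln N$. The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such constants. Define
$$
\gamma_0=\Lambda^8W^2,\qquad v(\lambda)=\big[(4-\lambda^2)^2+\gamma_0^{4/3}\big]^{1/4},\qquad \gamma(\lambda)=\gamma_0/v(\lambda).\tag{1}
$$
Here $v$ is the group velocity, cut off at the band edges, and $\gamma/\Lambda^8$ is of the order of the level spacing in a localization volume. Write $\gamma_\mu=\gamma(\lambda_\mu)$.

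The function $\gamma$ is even and Lipschitz. On $[-3,3]$ the function $v^2$ is Lipschitz and $c\gamma_0\le\gamma\le\gamma_0^{2/3}\le v^2$. Moreover, $\gamma$ is analytic for $|\mathrm{Im}\,\lambda|\le c\gamma_0^{2/3}$, with $\|\gamma'\|_2\|\gamma''\|_2\le C$ on each horizontal line. Since $\|\hat F\|_1^2\le C\|F\|_2\|F'\|_2$, its Fourier transform obeys
$$
\int|s\,\hat\gamma(s)|\,e^{\gamma_0|s|}\,ds\le C.\tag{2}
$$

### Two particles

On symmetric wave functions,
$$
H=h\otimes1+1\otimes h+UP^TP,\qquad(P\psi)_l=\psi_{l,l}.
$$
A Fock state $j=\{\mu,\nu\}$ has the amplitude $f_j=P|j\rangle=\sqrt{2-\delta_{\mu\nu}}\,A^\mu A^\nu$ on doubly occupied sites. Products of vectors are taken site by site. The overlap integrals are $f_j^Tf_{j'}$. The position $X_j$ is the centre of whichever of $\mu,\nu$ has the larger $\gamma$.

I make the independence of the Fock energies precise by considering
$$
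H_\omega=H+\sum_j\Gamma_j\omega_j|j\rangle\langle j|,\qquad\Gamma_j=\theta(\gamma_\mu+\gamma_\nu),\qquad N^{-1}\le\theta\le1.\tag{3}
$$
The $\omega_j$ are independent standard Lorentzian variables. For $\theta=\Lambda^{-b}$ with $b>8$, the width $\Gamma_j$ is a vanishing fraction of the one-particle level spacing. From now on, $\lesssim$ means an inequality up to a factor $(\Lambda/\theta)^C$.

As in [4], the interaction enters through $N\times N$ matrices:
$$
g_j=\frac1{\lambda_\mu+\lambda_\nu-E-i\Gamma_j},\qquad K=\sum_jg_jf_jf_j^T,\qquad T=U(1+UK)^{-1}.\tag{4}
$$
I also use $\rho_j=\mathrm{Im}\,g_j=\Gamma_j|g_j|^2$ and $B=\sum_j|g_j|f_jf_j^T$.

## On scales

### Collisions at the band centre

This subsection is heuristic and is not used in the proofs.

Let $E=0$ and write the total momentum as $\pi+q$. Without disorder, $K\approx i/(2|q|)$, so $|\mathrm{Im}\,T|\sim\min(|q|,U^2/|q|)$. The linear law comes from the maximum at $|q|\sim|U|$. But the pairs on shell at that momentum have velocities of order $U$. They are much shorter than $\xi_1$ and make short hops. F99 noticed that such reduced hops are missing from the scaling rule.

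A pair of size $\xi_1$ has two kinds of components.

- The particles may move in opposite directions. This gives a width $U^2/\xi_1$.
- They may move together, with $|q|\sim1/\xi_1$, where $T$ is small. Only the tail $(\xi_1q)^{-2}$ of the squared Fourier transform of $f_j$ reaches larger $q$. This gives a width $\xi_1^{-2}\ln(|U|\xi_1)$.

Multiplying by the density of states $\xi_1$ and the squared hop $\xi_1^2$ gives a conductivity of order $\xi_1\ln(|U|\xi_1)+U^2\xi_1^2$. No term is linear in $U$.

### Scaling of the localization length

Following [4,6,10], I measure $\xi_2$ by the mean logarithm of the Green function between doubly occupied sites.

**Theorem.** *Let $|U|\le10$ and $n=N/2$. The average over $\epsilon$ and $\omega$ satisfies*
$$
\big\langle\ln|\langle0,0|(H_\omega-E)^{-1}|n,n\rangle|\big\rangle\le C\Lambda-n/\xi_2,\tag{5}
$$
*where one can take*
$$
\xi_2=(\Lambda/\theta)^C\,\xi_1(1+|U|\xi_1)\quad\text{for every real }E,\tag{6}
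$$
$$
\xi_2=(\Lambda/\theta)^C\,\xi_1(1+U^2\xi_1)\quad\text{for }|E|\le W^2.\tag{7}
$$

Take for example $N\asymp\xi_1^3$ and $\theta=\Lambda^{-9}$. Then (7) gives
$$
\xi_2/\xi_1\le(\ln\xi_1)^C\qquad\text{for }|U|\le\xi_1^{-1/2}.
$$
This is a logarithmic bound of the kind proposed by KKF11, and it holds far into their nonperturbative window. For larger $U$, the law of Sh94 and Im95 is an upper bound. The linear law fails at the band centre for $U=\xi_1^{-a}$ with any $0<a<1$.

### The original Fock energies

The theorem does not cover $\theta=0$. I expect the shifts to be immaterial when $U\xi_1$ is fixed and $W\to0$. In that limit a localization volume contains a bounded number of resonant Fock states. They typically have well separated one-particle energies, so they are tuned by different Fourier components of the potential. Their energies should then already be independent. I have not proved this.

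## Analytical technique

### One-particle estimates

For $|\lambda|\le3$ put $z=\lambda+i\gamma(\lambda)$ and
$$
G_\lambda=(h-z)^{-1},\qquad G^0_\lambda=(h_0-z)^{-1},\qquad R_\lambda=|G^0_\lambda|.
$$
Inequalities between matrices are meant as quadratic forms.

**Lemma 1.** *With probability at least $1-N^{-2}$, for all $|\lambda|\le3$ and all $\mu,l$, and with $\delta=C\Lambda^{-3}$,*
$$
\pm(\mathrm{Im}\,G_\lambda-\mathrm{Im}\,G^0_\lambda)\le\delta R_\lambda,\tag{8}
$$
$$
cR_\lambda\le|G_\lambda|\le CR_\lambda,\qquad |G_\lambda|_{ll}\le C\Lambda/v(\lambda),\tag{9}
$$
$$
|A^\mu_l|\le N^C\exp\big[-c\,|l-X_\mu|\,W^2/v(\lambda_\mu)\big].\tag{10}
$$

*Proof of (8) and (9).* The use of matrix concentration follows [12]. Summing over momenta gives
$$
(R_\lambda)_{ll}\le C\Lambda/v+C/(N\gamma)\le C\Lambda/v.
$$
The matrix $R_\lambda^{1/2}\epsilon R_\lambda^{1/2}$ is a sum of independent centred matrices. Their squares are bounded by matrices whose sum has norm
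$$
s^2\le W^2(R_\lambda)_{00}/\gamma\le C\Lambda^{-7}.
$$
By the matrix Hoeffding inequality [13], its norm exceeds $x$ with probability at most $2Ne^{-x^2/8s^2}$. Take $x=C\Lambda^{-3}$ and a grid of $CN$ energies. Between neighbouring grid points $R_\lambda$ changes by a bounded factor, so the norm is at most $C\Lambda^{-3}$ for all $\lambda$. The Neumann series now gives (8).

The same argument gives (8) with $\gamma$ replaced by any $\eta\ge\gamma$, because $R_\lambda$ decreases with $\eta$. Integrate this with $d\eta/\eta$ and use
$$
\int_\gamma^\infty\frac{d\eta}{x^2+\eta^2}\asymp\frac1{|x-i\gamma|}.
$$
The error is at most $C\delta\Lambda R_\lambda$, and $\delta\Lambda\ll1$. This proves (9).

*Proof of (10).* I adapt the Kunz–Souillard method [14] to keep track of the velocity. Let $\mathcal U$ be the unitary action of $SL_2(\mathbb R)$ on $L^2(\mathbb R)$ by Möbius maps. For the normalized vector $\psi_0\propto(1+x^2)^{-1/2}$, the number $\langle\psi_0,\mathcal U(M)\psi_0\rangle$ is the mean of $\|M^{-1}e\|^{-1}$ over unit vectors $e$. It is therefore at least $\|M\|^{-1}$.

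Upper triangular shears act as translations. Their mean over $[-a/2,a/2]$ is the Fourier multiplier $\mathcal N_a=\sin(ap/2)/(ap/2)$. The rotation $J$ by a right angle acts as $\psi(x)\mapsto|x|^{-1}\psi(-1/x)$. I claim that
$$
\|\mathcal N_a\,\mathcal U(J)\,\mathcal N_a\|\le1-c\min(1,a^2).\tag{11}
$$
Let $\Pi$ project on $|p|\le p_0$. Then $\|1_{[-1,1]}\Pi\|^2\le2p_0/\pi$, while $J$ exchanges $[-1,1]$ with its complement. So $\|\Pi\,\mathcal U(J)\Pi\|\le1/2$ for a small fixed $p_0$. Also
$$
\mathcal N_a^2\le1-c\min(1,a^2)(1-\Pi).
$$
If a unit vector has $\|(1-\Pi)\psi\|\ge0.1$, the first factor $\mathcal N_a$ contracts it. Otherwise $\|\Pi\,\mathcal U(J)\mathcal N_a\psi\|\le0.6$, and the second factor gives the contraction. This proves (11).

Consider the transfer matrix of sites $0,\dots,m$, with $m=\max(1,\lfloor c/v\rfloor)$. Fix the interior energies. The two end energies enter as shears on either side of a matrix $Y$. Its lower left entry is $u_m$, where $u$ solves the eigenvalue equation with $u_0=0$ and $u_1=1$.

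Up to shears and a sign, $Y=dJd^{-1}$ with $d=\mathrm{diag}(|u_m|^{-1/2},|u_m|^{1/2})$. Conjugation by $d$ multiplies shears by $|u_m|$. The average of $\mathcal U$ over the two end energies therefore has the norm (11) with $a=W|u_m|$.

The free solution satisfies $k/2\le|u^0_k|\le2k$ for $k\le m$, and
$$
u_k=u_k^0-\sum_{l<k}u^0_{k-l}\,\epsilon_lu_l.
$$
The terms of the sum are orthogonal. Since $W^2m^3\le C\Lambda^{-8}$, induction gives $\langle(u_k-u_k^0)^2\rangle\le C\Lambda^{-8}k^2$. Hence $|u_m|\ge m/4$ with probability at least $1/2$. Each block contracts by $1-cW^2m^2$, and the transfer matrix of $L$ sites obeys
$$
\langle\|M\|^{-1}\rangle\le Ce^{-cLW^2/v}.\tag{12}
$$

The end-to-end Green function of an interval has modulus $1/|M_{11}|$. The ratios $M_{12}/M_{11}$ and $M_{21}/M_{11}$ are, up to sign, its diagonal entries at the ends, and $\det M=1$. So the end-to-end entry is at most $\|M\|^{-1}$ times a fixed polynomial in moduli of Green function entries.

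On the ring, removing the sites $l$ and $m$ in turn writes $(h-\lambda)^{-1}_{lm}$ as a sum of two terms. Each is an end-to-end entry times two diagonal entries. Every entry has $s$-th moment at most $C_sW^{-s}$ for $0<s<1$ [15]. Hölder's inequality and (12) give, for a small fixed $s$,
$$
\langle|(h-\lambda)^{-1}_{lm}|^s\rangle\le N^Ce^{-c|l-m|W^2/v(\lambda)}.
$$

Finally I use the rank-one estimate [16]: for any $F\ge0$,
$$
\Big\langle\sum_\mu F(\lambda_\mu)|A^\mu_l|^{2-s}|A^\mu_m|^s\Big\rangle\le W^{s-1}\int F(\lambda)\langle|(h-\lambda)^{-1}_{lm}|^s\rangle\,d\lambda.
$$
Choose $F=e^{c|l-m|W^2/v}$ on $[-3,3]$, sum over $l,m$ and apply Markov's inequality. Taking $l=X_\mu$, where $|A_l^\mu|\ge N^{-1/2}$, gives (10). ∎

Below I fix a potential for which Lemma 1 holds. Partition $[-3,3]$ into windows $I$ of length comparable to the local value of $\gamma$. By (9),
$$
\sum_{\lambda_\mu\in I}|A_l^\mu|^2\lesssim\gamma/v,\qquad\#\{\mu:\lambda_\mu\in I\}\lesssim N\gamma/v.\tag{13}
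$$

### Closing a channel

Let the columns $w_a$ of $w$ be real vectors. The scattering matrix
$$
S=1+2i\,w^T(H-E-iww^T)^{-1}w
$$
is symmetric and unitary. For incoming amplitudes $x$, put $y=Sx$ and $\psi=(H-E-iww^T)^{-1}wx$. Then
$$
(H-E)\psi=w(x+y)/2,\qquad w^T\psi=(y-x)/2i.
$$
Imposing $x_a=e^{i\vartheta}y_a$ therefore removes channel $a$ and adds $\cot(\vartheta/2)\,w_aw_a^T$ to $H$. If $\vartheta$ is uniform, the coefficient is a standard Lorentzian variable.

Assign real numbers $\chi_a$ to the channels and put
$$
D=\mathrm{diag}(e^{\chi_a}),\qquad Q=D+S^*DS,\qquad\Phi=\ln\det Q-\ln\det(2D).
$$
This is a many-terminal form of Nazarov's generating function [17]. For two channels,
$$
\Phi=\ln\Big(1+|S_{12}|^2\sinh^2\frac{\chi_1-\chi_2}{2}\Big).\tag{14}
$$

**Lemma 2.** *Closing a channel with a uniform phase does not increase the mean of $\Phi$. Moreover,*
$$
\Phi\le\frac12\sum_{a,b}|S_{ab}|^2\sinh^2\frac{\chi_a-\chi_b}2.\tag{15}
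$$

*Proof.* Define the linear forms $\ell_1(x)=x_a$, $\ell_2(x)=(Sx)_a$ and $\ell=\ell_1-e^{i\vartheta}\ell_2$. Put $m_{ik}=2D_a\,\ell_iQ^{-1}\ell_k^*$.

After closing, the new form $Q'$ is the restriction of $Q-2D_a|\ell_1|^2$ to $\ell=0$. Its determinant is the coefficient of $s$ in $\det(Q-2D_a\ell_1^*\ell_1+s\ell^*\ell)$, divided by the Jacobian $|1-e^{i\vartheta}S_{aa}|^2$. Evaluating this rank-two perturbation gives
$$
e^{\Phi'-\Phi}=\frac{|1-e^{-i\vartheta}m_{12}|^2-(1-m_{11})(1-m_{22})}{|1-e^{i\vartheta}S_{aa}|^2}.
$$
Since $S$ is symmetric, $SQS^*=\overline Q$, so $m_{11}=m_{22}$. Since $Q\ge D_a(|\ell_1|^2+|\ell_2|^2)$, we have $0\le m\le2$, and hence $|m_{12}|\le1$. The mean of $\ln|1-e^{i\vartheta}\zeta|$ vanishes for $|\zeta|\le1$. Thus $\langle\Phi'\rangle\le\Phi$.

For (15), let $e^{\tau_i}$ be the singular values of $Y=D^{1/2}SD^{-1/2}$. Their product is one, so
$$
\Phi=\sum_i\ln\cosh\tau_i\le\frac12\sum_i\sinh^2\tau_i.
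$$
Now $4\sum_i\sinh^2\tau_i=\|Y\|_{HS}^2+\|Y^{-1}\|_{HS}^2-2\,\mathrm{tr}\,1$, where $HS$ denotes the Hilbert–Schmidt norm. Writing out the entries gives (15). ∎

### From the conductivity to the localization length

Attach to each Fock state the channel $w_j=\sqrt{\Gamma_j}\,|j\rangle$. Then $S$ differs from the diagonal unitary matrix $S_0=\mathrm{diag}(1+2i\Gamma_jg_j)$ by
$$
(S-S_0)_{jj'}=-2i\sqrt{\Gamma_j\Gamma_{j'}}\,g_jg_{j'}\,f_j^TTf_{j'}.\tag{16}
$$
Define the conductivity
$$
\sigma=\frac1N\sum_{j,j'}|S_{jj'}|^2|X_j-X_{j'}|^2.\tag{17}
$$
It involves only the original Hamiltonian with broadened levels. Put $r=C\Lambda/(\theta W^2)$.

**Proposition.** *The average over $\omega$ alone satisfies (5) with $\xi_2=16\max(\sigma,r)$.*

*Proof.* Add two channels $\eta|0,0\rangle$ and $\eta|n,n\rangle$ at positions $0$ and $n$, with $\eta=N^{-20}$. This changes the entries of $S$ by at most $N^{-10}$.

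I first show that $S$ has range $r$, by a Combes–Thomas argument [18]. The damped one-particle operator is $\tilde h=h-i\theta\gamma(h)$. If $\varphi_l$ has slope at most $\beta\le c\theta\gamma_0$, then Duhamel's formula and (2) give
$$
\|e^\varphi\tilde he^{-\varphi}-\tilde h\|\le C\beta.
$$
The interaction commutes with a weight $e^\varphi$ on the first particle, and the damping is at least $c\theta\gamma_0$. The damped two-particle resolvent $\tilde{\mathcal G}$ therefore decays at rate $c\theta\gamma_0$ in the position of that particle. So does $T=U-U^2P\tilde{\mathcal G}P^T$.

The two extra channels only make $U$ complex at two sites, which does not affect this argument. With (10), all off-diagonal entries obey
$$
|S_{ab}|\le N^Ce^{-c\theta W^2|X_a-X_b|}.\tag{18}
$$

Choose $\chi_a=\beta|X_a|$ with $\beta\le1/r$. By (15) and (18), $\Phi\le\beta^2N\sigma+1$.

Now close all Fock channels. This produces $H_\omega$. Let $\mathcal G$ be the $2\times2$ block of $(H_\omega-E)^{-1}$ on $|0,0\rangle$ and $|n,n\rangle$. The remaining transmission amplitude is
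$$
S'_{12}=\frac{2i\eta^2\mathcal G_{12}}{\det(1-i\eta^2\mathcal G)}.
$$
The denominator is a ratio of two determinants. Each is affine in $\omega_j$ and, unless identically zero, has no zero for $\mathrm{Im}\,\omega_j<0$. Averaging their logarithms therefore replaces each $\omega_j$ by $-i$, as in the Lloyd model [19]. Hence $\langle\ln|\det(1-i\eta^2\mathcal G)|\rangle\le1$.

Lemma 2 and (14) now give
$$
\langle\ln|\mathcal G_{12}|\rangle\le C\Lambda+\beta^2n\sigma-\beta n/2.
$$
Take $\beta=1/[4\max(\sigma,r)]$. ∎

Since $|S'_{12}|\le1$, the bound $\langle\ln|\mathcal G_{12}|\rangle\le C\Lambda$ holds for every potential. The exceptional set of Lemma 1 thus costs at most a factor two in $\xi_2$. As $r\lesssim\xi_1$, it remains to estimate $\sigma$. We may assume $U\ne0$.

## Analytical results

### Arbitrary energy

Put $x=E-\lambda_\mu$. The Lipschitz property of $\gamma$ gives $|g_j|\lesssim|\lambda_\nu-x-i\gamma(x)|^{-1}$. By (9), $\sum_\nu|g_j||A_l^\nu|^2\lesssim1+1/v(x)$. Summing over $\mu$ with (13),
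$$
\mathrm{tr}\,B\lesssim N\int_{-3}^3\frac{d\lambda}{v(\lambda)}\Big(1+\frac1{v(E-\lambda)}\Big)\lesssim N.
$$

Let $\Pi$ project on the eigenvalues of $B$ above $1/(2|U|)$. Its rank is at most $2|U|\,\mathrm{tr}\,B$.

First switch on the part $UP^T(1-\Pi)P$ of the interaction. Its $T$-matrix has norm at most $2|U|$. By (16), it changes $S_0$ by a matrix of squared Hilbert–Schmidt norm at most $8|U|\,\mathrm{tr}\,B$. The remaining part changes $S$ by a matrix of norm at most $2$ and rank at most that of $\Pi$.

Hence $\|S-S_0\|_{HS}^2\lesssim|U|N$. By (18), $\sigma\lesssim1+|U|r^2$. This proves (6).

### The projected Green function

From now on $|E|\le W^2$. On functions of one site, label the momentum by $\pi+q$ with $|q|\le\pi$. Define the Fourier multipliers
$$
\kappa(q)=\frac1{|q|+\gamma_0},\qquad t(q)=\min\big(\kappa^{-1},U^2\kappa\big).
$$

**Lemma 3.** *We have $B\lesssim\kappa$ and $\kappa\lesssim\mathrm{Im}\,K$. Consequently, for every vector $d$,*
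$$
\|(\mathrm{Im}\,K)^{1/2}Td\|\lesssim\|t^{1/2}d\|.\tag{19}
$$

*Proof.* Let $\circ$ denote the entrywise product. It is monotone in each positive factor, and
$$
F(h)\circ F'(h)=\sum_{\mu,\nu}F(\lambda_\mu)F'(\lambda_\nu)\,(A^\mu A^\nu)(A^\mu A^\nu)^T.
$$
For functions of $h_0$ it is a convolution in momentum. All integrals over $\lambda$ below run over $[-3,3]$.

*Upper bound.* Restricting the integral to $|\lambda-\lambda_\mu|\le c\gamma_\mu$ shows that
$$
|g_j|\lesssim\int\frac{d\lambda}{|\lambda_\mu-\lambda-i\gamma|\,|\lambda_\nu+\lambda-i\gamma|}.
$$
By (9), $B\lesssim\mathcal R$, where $\mathcal R=\int R_\lambda\circ R_{-\lambda}\,d\lambda$. The energy of two plane waves with total momentum $\pi+q$ is
$$
e(k,q)=2\cos k-2\cos(k-q)=-4\sin\frac q2\,\sin\Big(k-\frac q2\Big).
$$
Therefore
$$
\mathcal R(q)\le\frac1N\sum_k\frac{C\Lambda}{|e(k,q)|+\gamma_0}\le C\Lambda^2\kappa(q).\tag{20}
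$$

*Lower bound without disorder.* Put $\mathcal R_0=\int\mathrm{Im}\,G^0_\lambda\circ\mathrm{Im}\,G^0_{-\lambda}\,d\lambda$. Each $k$ with $|e(k,q)|\le C\gamma(2\cos k)$ contributes at least $c/[N\gamma(2\cos k)]$ to $\mathcal R_0(q)$.

By symmetry take $q\ge0$. Set $v_q=q+\sqrt{\gamma_0\kappa}$ and $b=\gamma_0\kappa/v_q$. Then
$$
c\gamma_0\le b\le1,\qquad q+b\asymp v_q,\qquad v_q\ge c\gamma_0^{1/3}.
$$
There are at least $cNb$ momenta with $b/2\le k-q/2\le b$. They have $v(2\cos k)\asymp v_q$ and $|e(k,q)|\le2\gamma_0/v_q$. Hence $\mathcal R_0\ge cbv_q/\gamma_0=c\kappa$.

*Lower bound with disorder.* Let $F_\lambda$ be $\mathrm{Im}\,G_\lambda$ restricted to the spectral interval $|h-\lambda|\le\gamma/\delta$. Outside this interval, $\mathrm{Im}\,G_\lambda\le\delta|G_\lambda|$. So (8) and (9) give
$$
0\le F_\lambda\le CR_\lambda,\qquad\mathrm{Im}\,G_\lambda^0\le F_\lambda+C\delta R_\lambda.
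$$
Replace the two factors in $\mathcal R_0$ one at a time. Using (20) and $\delta\Lambda^2\ll1$,
$$
\int F_\lambda\circ F_{-\lambda}\,d\lambda\ge\mathcal R_0-C\delta\mathcal R\ge c\kappa.
$$
A pair $\mu,\nu$ contributes to this integral only if $\lambda_\mu$ and $-\lambda_\nu$ both lie within $\gamma/\delta$ of $\lambda$. Since $\gamma$ and $v^2$ are Lipschitz and $\gamma\le v^2$, the numbers $\gamma,\gamma_\mu,\gamma_\nu$ then agree up to powers of $\Lambda$. The weight of the pair is thus $\lesssim1/\gamma_\mu\lesssim\rho_j$. This proves $\kappa\lesssim\mathrm{Im}\,K$.

*Proof of (19).* The lower bound and $T^{-1}=U^{-1}+K$ give $\|\kappa^{1/2}T\kappa^{1/2}\|\lesssim1$. Hence $\|\kappa^{1/2}Td\|\lesssim\|\kappa^{-1/2}d\|$.

The upper bound gives $\|\kappa^{-1/2}K\kappa^{-1/2}\|\lesssim1$. With $T=U-UTK$ this yields $\|\kappa^{1/2}Td\|\lesssim|U|\,\|\kappa^{1/2}d\|$.

Split $d$ in momentum according to which bound is smaller, and use $\mathrm{Im}\,K\le B\lesssim\kappa$. ∎

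### Sums of overlap integrals

The next lemma expresses approximate momentum conservation. For a finite family of vectors $a=(a_\alpha)$ put
$$
\mathcal D(a)=\max_l\sum_\alpha|a_\alpha(l)|^2,\qquad\mathcal E_\lambda(a)=\sum_\alpha\langle a_\alpha,R_\lambda^{-1}a_\alpha\rangle.
$$

**Lemma 4.** *For $|\lambda|\le3$ and any two families $a,b$,*
$$
\sum_{\alpha,\beta}\|t^{1/2}(a_\alpha b_\beta)\|^2\lesssim\frac{1+U^2\xi_1}{v(\lambda)}\big[\mathcal D(a)\,\mathcal E_{-\lambda}(b)+\mathcal E_\lambda(a)\,\mathcal D(b)\big].\tag{21}
$$

*Proof.* Decompose $a_\alpha$ with the projections $\Pi_s$ on the momentum shells $s\le R_\lambda^{-1}<2s$, where $s=\gamma,2\gamma,4\gamma,\dots$. Decompose $b_\beta$ with the analogous projections $\Pi'_{s'}$ for $-\lambda$. There are $O(\Lambda)$ shells. By symmetry, consider a pair with $s\le s'$.

A momentum $\pi+q$ of the product has $q=k-k'$, with $k$ and $k'$ in the set
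$$
\Omega=\{p:|2\cos p-\lambda|\le2s'\}.
$$
There are two cases.

- If $s'\ge cv^2$, then $\Omega$ has diameter at most $C\sqrt{s'}\le Cs'/v$.
- Otherwise $\Omega$ consists of two arcs of length at most $Cs'/v$, separated by at least $cv$.

So either $|q|\le Cs'/v$ or $|q|\ge cv$. In the first situation, $t\le|q|+\gamma_0\le Cs'/v$. In the second, $t\le CU^2/v=C(U^2/\gamma_0)\gamma$. In both,
$$
t(q)\le C(1+U^2\xi_1)\,s'/v.
$$

Each shell is a union of at most four arcs. Its convolution kernel therefore has $\ell^1$ norm at most $C\Lambda$, and $\mathcal D(\Pi_sa)\le C\Lambda^2\mathcal D(a)$. Also $\sum_\beta\|\Pi'_{s'}b_\beta\|^2\le\mathcal E_{-\lambda}(b)/s'$. Multiply these three bounds and sum over the shells. ∎

Let $Z$ be multiplication by $e^{2\pi il/N}$. Write $Z_j=e^{2\pi iX_j/N}$ and $\tilde f_j=(Z-Z_j)f_j$. I claim that
$$
N^2\sum_j\rho_j\|t^{1/2}\tilde f_j\|^2+\sum_j|g_j|^3\|t^{1/2}f_j\|^2\lesssim N\xi_1(1+U^2\xi_1).\tag{22}
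$$

Let $\mu$ be the member of $j$ that defines $X_j$. Consider the terms with $\lambda_\mu$ in a window $I$ around $\lambda$. For them,
$$
\rho_j\lesssim\frac{\gamma}{|\lambda_\nu+\lambda-i\gamma|^2},\qquad|g_j|^3\lesssim\frac1{\gamma\,|\lambda_\nu+\lambda-i\gamma|^2}.
$$
For both sums take $b_\nu=\sqrt\gamma\,A^\nu/|\lambda_\nu+\lambda-i\gamma|$. Inverting (9) gives $R_{\pm\lambda}^{-1}\asymp|G_{\pm\lambda}|^{-1}$. Hence
$$
\mathcal D(b)\lesssim1/v,\qquad\mathcal E_{-\lambda}(b)\le C\gamma\,\mathrm{tr}|G_{-\lambda}|\lesssim N\gamma/v.
$$

Take $a_\mu=N(Z-Z_j)A^\mu$ for the first sum and $a_\mu=A^\mu/\gamma$ for the second. By (10), both choices satisfy
$$
|a_\mu(l)|\lesssim|A_l^\mu|/\gamma+N^{-10}.
$$
Since $\|[h,Z]\|\le C/N$, both also satisfy $\|(h-z)a_\mu\|\lesssim1$. Thus $\langle a_\mu,R_\lambda^{-1}a_\mu\rangle\lesssim1/\gamma$, and (13) gives
$$
\mathcal D(a)\lesssim1/(\gamma v),\qquad\mathcal E_\lambda(a)\lesssim N/v.
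$$

By (21), the window contributes $\lesssim N(1+U^2\xi_1)/v^3$. Finally,
$$
\sum_I\frac1{v^3}\le C\int_{-3}^3\frac{d\lambda}{\gamma v^3}=\frac C{\gamma_0}\int_{-3}^3\frac{d\lambda}{v^2}\lesssim\xi_1.
$$
This proves (22).

### The conductivity at the band centre

Use $|X_j-X_{j'}|\le\frac N4|Z_j-Z_{j'}|$ in (17), together with
$$
(Z_j-Z_{j'})\,f_j^TTf_{j'}=-\tilde f_j^TTf_{j'}+f_j^TT\tilde f_{j'}-f_j^TT[Z,K]Tf_{j'}.
$$
Recall that $\sum_j\rho_jf_jf_j^T=\mathrm{Im}\,K$ and that $T$ is symmetric. Then (16) and (19) give
$$
\sigma\lesssim N\sum_j\rho_j\|t^{1/2}\tilde f_j\|^2+N\,\|t^{1/2}[Z,K]t^{1/2}\|_{HS}^2.\tag{23}
$$
The first term is covered by (22).

For the second, work on the full two-particle tensor space. There $K=P\mathcal G_0P^T$, with the normal operator
$$
\mathcal G_0=(\tilde h\otimes1+1\otimes\tilde h-E)^{-1}.
$$
Let a prime denote conjugation of the first particle by $Z$. Then
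$$
ZKZ^{-1}-K=-P\mathcal G_0'\,\Delta\,\mathcal G_0P^T,\qquad\Delta=(\tilde h'-\tilde h)\otimes1.
$$
The operator $Z$ shifts $q$ by $2\pi/N\le\gamma_0$, so it changes $t$ and $\kappa$ by bounded factors only. Consequently,
$$
\|t^{1/2}[Z,K]t^{1/2}\|_{HS}\le C\,\big\|t^{1/2}P|\mathcal G_0'|^{1/2}\big\|\;\big\||\mathcal G_0'|^{1/2}\Delta|\mathcal G_0|^{-1/2}\big\|\;\big\||\mathcal G_0|^{3/2}P^Tt^{1/2}\big\|_{HS}.\tag{24}
$$

The first factor is $\lesssim1$, because $P|\mathcal G_0|P^T=B\lesssim\kappa$ and $t\kappa\le1$. The square of the third factor is $\sum_j|g_j|^3\|t^{1/2}f_j\|^2$.

For the middle factor, fix the second particle in the state $\nu$. Up to a factor $C/\theta$, the operator $|\mathcal G_0|^{-1}$ is then the function $m=|h+\lambda_\nu-i\gamma_\nu|$ of $h$. By (9), both $m$ and $m'$ are comparable as forms to $|h_0+\lambda_\nu-i\gamma_\nu|$.

The difference $h'-h=h_0'-h_0$ commutes with $h_0$ and has norm at most $C/N$. Therefore
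$$
\|m'^{-1/2}(h'-h)\,m^{1/2}\|\le C/N.
$$
The same bound holds for $\gamma(h')-\gamma(h)$. Indeed,
$$
\gamma(h')-\gamma(h)=i\int ds\,\hat\gamma(s)\int_0^sd\tau\;e^{i\tau h'}(h'-h)\,e^{i(s-\tau)h}.
$$
The exponentials commute with $m'$ and $m$ respectively, and (2) controls the integral. So the middle factor in (24) is $\lesssim1/N$.

Combining (22), (23) and (24),
$$
\sigma\lesssim\xi_1(1+U^2\xi_1).\tag{25}
$$
With the Proposition, this proves (7) and completes the proof of the theorem. ∎

## Summary

I have bounded the TIP localization length with the exact overlap integrals of the Anderson chain and without a scaling hypothesis. The linear law is an upper bound at every energy, but it fails at the band centre for small $U$. There the enhancement is at most a power of $\ln\xi_1$ up to $|U|=\xi_1^{-1/2}$, and beyond that point it is bounded by the law of Sh94 and Im95. The pairs that collide most strongly are slow and short, while the extended pairs scatter weakly.

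The result has three limits.

- The conductivity bound (25) concerns the original Hamiltonian with broadened levels, but its conversion into a localization length uses the independent shifts in (3). The case $\theta=0$ is not proved.
- The bounds are one-sided. They do not decide between $\xi_1^2$ and slower growth for $U$ of order one.
- The powers of the logarithm are not optimized, so the bounds are asymptotic. The heuristic estimate suggests a single factor $\ln(|U|\xi_1)$ for $\xi_1^{-1}\ll|U|\ll\xi_1^{-1/2}$.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994).

[3] Y. Imry, Europhys. Lett. **30**, 405 (1995).

[4] F. von Oppen, T. Wettig and J. Müller, Phys. Rev. Lett. **76**, 491 (1996).

[5] Ph. Jacquod, D. L. Shepelyansky and O. P. Sushkov, Phys. Rev. Lett. **78**, 923 (1997).

[6] K. M. Frahm, Eur. Phys. J. B **10**, 371 (1999).

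[7] I. V. Ponomarev and P. G. Silvestrov, Phys. Rev. B **56**, 3742 (1997).

[8] D. O. Krimer, R. Khomeriki and S. Flach, JETP Lett. **94**, 406 (2011); arXiv:1105.2637.

[9] K. M. Frahm, Eur. Phys. J. B **89**, 115 (2016).

[10] D. Thongjaomayum, A. Andreanov, T. Engl and S. Flach, arXiv:1908.06643.

[11] M. Aizenman and S. Warzel, Commun. Math. Phys. **290**, 903 (2009).

[12] A. Black, R. Drogin and F. Hernández, arXiv:2502.02566.

[13] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).

[14] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994).

[17] Yu. V. Nazarov, Phys. Rev. Lett. **73**, 134 (1994).

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[19] P. Lloyd, J. Phys. C **2**, 1717 (1969).
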